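\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\hoopg}{\mathcal{HG}}
\newcommand{\loopg}{\mathcal{LG}}
\newcommand{\hoopgw}{\mathcal{HG}^\omega}
\newcommand{\loopgw}{\mathcal{LG}^\omega}
\newcommand{\clos}{\overline}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}

\begin{document}

\title{Loops and hoops without webs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spallanzani proved that, for any connected Lie group $G$, the group of hoops
is the quotient of the group of loops by the closure of the subgroup defined
by the identities of $G$. His proof rests on the webs and tassels of Baez and
Sawin and on a deformation carried out at many scales. We give a short proof
that uses neither. A loop with trivial holonomy spells an identity of $G$ as
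it passes through suitable marked points, and one evenly spaced partition of
unity turns it into a nearby loop that is a value of this identity. His
theorems on analytic loops and on non solvable groups follow from the same
word.
\end{abstract}

\section{Introduction}

In the loop representation of a gauge theory a connection is studied through
its holonomies \cite{AL,BS}. One therefore needs to know which loops no
connection can tell apart. The answer was given by Spallanzani \cite{Sp}, and
our aim is to prove it by a simpler argument.

Fix a manifold $M$ of dimension $d$, a point $o\in M$, a connected Lie group
$G$ and a principal $G$-bundle $P\to M$. All loops are based at $o$. Fix
$1\le r\le\infty$. A loop is {\em differentiable} if it is constant or is a
finite product of $C^r$ immersions of closed intervals. When $M$ is analytic,
a loop is {\em analytic} if it is a finite product of analytic curves, which
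need not be immersed.

We identify loops that differ by a continuous nondecreasing change of
parameter, and we identify $\alpha\rho\rho^{-1}\beta$ with $\alpha\beta$. This
gives the {\em group of loops}, $\loopg$ in the differentiable case and
$\loopgw$ in the analytic case. Call a loop {\em null} if its holonomy is
trivial for every smooth connection on $P$. The quotient by the null loops is
the {\em group of hoops}, $\hoopg$ or $\hoopgw$.

Let $E$ be the free group on countably many symbols. A word $w\in E$ is an
{\em identity} of $G$ if every homomorphism $E\to G$ sends it to the unit $e$.
The identities form a subgroup $E_G$. The values that they take when loops are
substituted for the symbols form a subgroup $E_G(\loopg)$ of $\loopg$, and
$E_G(\loopgw)$ is defined in the same way.

The following three statements contain Theorems 1.1, 1.6 and 1.7 of \cite{Sp}.
The second is the main one.

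\begin{teo}\label{teo:an}
For every connected Lie group $G$ we have $\hoopgw=\loopgw/E_G(\loopgw)$.
\end{teo}

\begin{teo}\label{teo:diff}
For every connected Lie group $G$ we have
\[
   \hoopg=\loopg/\clos{E_G(\loopg)},
\]
where the closure is taken in the quotient of the $C^N$ topology, for any
$1\le N\le r$. In fact each null differentiable loop is a $C^r$ limit of loops
in $E_G(\loopg)$.
\end{teo}

\begin{teo}\label{teo:nonsolv}
If $G$ is connected and not solvable, then $\hoopg=\loopg$ and
$\hoopgw=\loopgw$.
\end{teo}

The immersion hypothesis is not written in \cite{Sp}. It is needed for the
proofs given there \cite{ABP}, and Theorem~\ref{teo:nonsolv} is false without
it \cite{Me}. So that both readings of the main theorem are covered, we add
the following statement. It is proved in Section~\ref{sec:stat}, on which
nothing else depends.

\begin{teo}\label{teo:stat}
The equality $\hoopg=\loopg/\clos{E_G(\loopg)}$ also holds, for every
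$1\le N\le\infty$, when the groups are formed from all piecewise $C^\infty$
loops, immersed or not.
\end{teo}

The analytic case goes back to Ashtekar and Lewandowski \cite{AL}.
Theorem~\ref{teo:nonsolv} is related to Chen's theorem on iterated integrals
\cite{Ch}, and for semisimple $G$ it can also be deduced from a theorem of
Tlas \cite{Tl}, as explained in \cite{ABP}. These results for smooth loops do
not cover solvable groups, and the only proof of Theorem~\ref{teo:diff} that
we know is the original one. It decomposes the loop into a web and uses the
description in \cite{BS} of all the holonomies of a tassel. It then deforms
the curves, with cutoff functions of many different widths, so that they meet
in finitely many points and segments while all their intersections are kept.

Our simplification is to keep track of a single word. We never determine the
set of possible holonomies. The approximating loop may intersect itself in any
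way, and it may lose isolated intersections of the original loop. With this
freedom the deformation is one formula, (\ref{eq:g}) below.

Several ingredients are borrowed. Writing the branches of a loop as graphs
over one coordinate is the first step of \cite{BS}. Prescribing holonomies by
connections with small support is standard \cite{AL,BS,Sp,Fl}. Finite
truncations of the infinite word of a loop are used in \cite{CC,Tl}. The idea
of merging tangent branches is from \cite{Sp}, and the Taylor estimate that
controls it is classical, see \cite{Wh}. No result on loops or holonomies from
these papers is assumed.

\section{Analytic loops}\label{sec:an}

The three lemmas of this section apply to both kinds of loops.

A {\em stack} is a finite list of arcs with the following property. They lie
in a chart, diffeomorphic to a ball, with coordinates
$(t,y)\in\R\times\R^{d-1}$, and they are the graphs of functions
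$f_1,\dots,f_n:[a,b]\to\R^{d-1}$, each run in one direction or the other. The
interval is the same for all of them, and repetitions are allowed.

\begin{lem}\label{lem:cut}
A nonconstant loop $\gamma$ can be cut into finitely many arcs, grouped into
stacks, so that arcs of different stacks meet only at common endpoints. If
$\gamma$ is differentiable the $f_i$ are $C^r$. If $\gamma$ is analytic they
are continuous on $[a,b]$ and analytic on $(a,b)$.
\end{lem}

\begin{proof}
Discard any constant pieces. Then $\gamma$ visits each point $p$ of its image
finitely many times. Choose a chart centered at $p$ such that $dt$ vanishes on
none of the one-sided velocities at $p$. Then $(t\circ\gamma)'\ne0$ while
$\gamma$ is in a small closed ball $B$ around $p$. In the analytic case choose
$t$ nonconstant on each branch at $p$; the same conclusion then holds except
possibly at $p$. By Sard's theorem we can choose the radius so that $\gamma$
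is on $\partial B$ only finitely many times.

Cover the image by the interiors of finitely many such balls $B_1,\dots,B_m$.
Cut $\gamma$ at its break points and whenever it is at the center or on the
boundary of one of the balls. Assign each arc to the first ball that contains
it. An arc not contained in $B_k$ can meet $B_k$ only on $\partial B_k$, so
arcs assigned to different balls meet only at common endpoints. The arcs
assigned to $B_k$ are graphs over intervals of its $t$ axis. Cut them at the
$t$ coordinates of all their endpoints, and group together those that lie over
the same interval.
\end{proof}

In each stack choose finitely many values of $t$ in $(a,b)$, called
{\em levels}. The points of the arcs at these levels are the {\em marks}. Give
each mark $x$ its own symbol $e_x$. Now follow $\gamma$, writing $e_x$ when it
passes through $x$ with $t$ increasing and $e_x^{-1}$ when it passes with $t$
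decreasing. We call the result the {\em word of $\gamma$}.

\begin{lem}\label{lem:word}
If $\gamma$ is null then, for any choice of levels, its word is an identity
of $G$.
\end{lem}

\begin{proof}
Given elements $h_x\in G$, we construct a connection whose holonomy is the
word evaluated at $e_x=h_x$.

Fix a local section of $P$ near each endpoint of an arc. The chart of a stack
carries a section, and since $G$ is connected we may take it to agree with the
fixed ones near the endpoints of that stack. In this section a connection is a
$\fg$-valued form $A$. The transport along a path $\alpha$ is the final value
of the solution of $u^{-1}u'=A(\alpha')$ that starts at $e$.

Around each mark $x=(t_0,y_0)$ of the stack take a box $|t-t_0|\le\eta$,
$|y-y_0|\le2\rho$. Choose first $\rho$ and then $\eta$ so small that the boxes
are disjoint and lie in $a<t<b$, and that over $|t-t_0|\le\eta$ the graphs
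through $x$ stay in $|y-y_0|<\rho$ while the others miss the box. Let
$u:[t_0-\eta,t_0+\eta]\to G$ be a smooth path from $e$ to $h_x$, constant near
its ends. Let $\phi(y)$ be a smooth function equal to $1$ on $|y-y_0|\le\rho$
and supported in $|y-y_0|<2\rho$. Put
\[
   A=\phi(y)\,u(t)^{-1}u'(t)\,dt
\]
in this box, and $A=0$ outside the boxes. Every arc through $x$ picks up the
factor $h_x^{\pm1}$ there, with the sign given by its direction.

Different stacks meet only at endpoints, and near an endpoint their
connections agree. A partition of unity therefore gives a connection on $P$
that agrees with each of them at the points of its stack. It has the required
holonomy.
\end{proof}

\begin{lem}\label{lem:lasso}
Let $c_x$ be paths. If a loop has the form
$c_{x_1}^{s_1}\cdots c_{x_k}^{s_k}$, with $s_j=\pm1$, and
$e_{x_1}^{s_1}\cdots e_{x_k}^{s_k}\in E_G$, then the loop belongs to
$E_G(\loopg)$, or to $E_G(\loopgw)$ in the analytic case.
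\end{lem}

\begin{proof}
Join $o$ to each endpoint $p$ by a path $\beta_p$, with $\beta_o$ constant. If
$c_x$ runs from $p$ to $p'$, substitute the loop $\beta_pc_x\beta_{p'}^{-1}$
for $e_x$. The added paths cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:an}]
The holonomy of a connection is a homomorphism to $G$, so loops in
$E_G(\loopgw)$ are null. Conversely, cut a nonconstant null loop into stacks.
Two distinct analytic functions on $(a,b)$ agree at only countably many
points. So in each stack we can choose one level at which distinct functions
take distinct values. Each arc is then determined, up to direction, by its
mark, and Lemmas~\ref{lem:word} and~\ref{lem:lasso} apply.
\end{proof}

\section{Identities in Lie groups}

The following known fact is needed only for Theorem~\ref{teo:nonsolv}. In
\cite{Sp} it is derived from the Tits alternative. We recall a more elementary
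argument.

\begin{lem}\label{lem:free}
If $G$ is connected and not solvable, then $E_G$ is trivial.
\end{lem}

\begin{proof}
The Lie algebra $\fg$ has a nonzero Levi factor, so it contains a subalgebra
$\mathfrak s$ isomorphic to $\mathfrak{sl}_2(\R)$ or $\mathfrak{su}(2)$. Both
are real forms of $\mathfrak{sl}_2(\C)$. Let $w\in E_G$. For small
$X_i\in\mathfrak s$, the equation $w(\exp X_1,\dots,\exp X_n)=e$ depends only
on the Lie algebra, so it holds in $SL_2(\C)$. By holomorphic continuation $w$
is an identity of $SL_2(\C)$. But
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ generate a free
group of rank two \cite{Sa}, which contains free groups of every finite rank.
Hence $w$ is trivial.
\end{proof}

\section{Topology of the loop space}

As in \cite{Sp}, the $C^N$ topology on parameterized loops is that of uniform
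convergence, in charts, of the derivatives of order at most $N$. Derivatives
are one-sided at break points, and the break points may vary from loop to
loop. The $C^\infty$ topology is generated by all of these. A subset of
$\loopg$ is closed when the set of loops representing its elements is closed.

\begin{lem}\label{lem:closed}
For $N\ge1$, every loop in $\clos{E_G(\loopg)}$ is null.
\end{lem}

\begin{proof}
The coefficient of the transport equation depends continuously on the loop in
the $C^1$ topology, and hence so does the holonomy. Thus the null loops form a
closed set. It contains $E_G(\loopg)$ because holonomy is a homomorphism.
\end{proof}

\section{Differentiable loops}

A smooth arc is not determined by one of its points, as the arcs were in the
proof of Theorem~\ref{teo:an}. The next lemma restores this property on short
intervals. We say that two functions {\em overlap} in an interval $J$ if they
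agree on a subinterval of $J$ of positive length.

\begin{lem}\label{lem:merge}
Let $f_1,\dots,f_n:[a,b]\to\R^{d-1}$ be $C^r$. Divide $[a,b]$ into $q$ equal
closed intervals $J_1,\dots,J_q$. There are $C^r$ functions $g_1,\dots,g_n$,
depending on $q$, such that:
\begin{enumerate}
\item if $f_i$ and $f_j$ overlap in $J_k$, then $g_i=g_j$ on $J_k$;
\item $g_i\to f_i$ in $C^r$ as $q\to\infty$;
\item for large $q$, $g_i$ and $f_i$ agree at $a$ and at $b$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta=(b-a)/q$. Fix a smooth function $\chi$, supported in $(-1,1)$,
whose integer translates sum to $1$. The functions
$\chi_k(t)=\chi((t-a)/\delta-k)$, $0\le k\le q$, form a partition of unity on
$[a,b]$. The function $\chi_k$ is supported in $I_k=J_k\cup J_{k+1}$, where
$J_0=J_{q+1}=\emptyset$.

For each $k$, take the equivalence relation on $\{1,\dots,n\}$ generated by
``$f_i$ and $f_j$ overlap in $I_k$''. Let $m_k(i)$ be the least index in the
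class of $i$, and define
\begin{equation}\label{eq:g}
   g_i=\sum_{k=0}^q\chi_k\,f_{m_k(i)} .
\end{equation}
On $J_k$ only the terms $k-1$ and $k$ contribute, and both $I_{k-1}$ and $I_k$
contain $J_k$. This gives 1.

Fix a finite $N\le r$. If $f_i$ and $f_j$ overlap in $I_k$, then $f_i-f_j$
vanishes at a point of $I_k$ together with its first $N$ derivatives. The
$N$th derivative is uniformly continuous, so integration gives
\[
   (f_i-f_j)^{(l)}=o(\delta^{N-l})\quad\hbox{on } I_k,\qquad 0\le l\le N,
\]
uniformly in $k$. The same bound holds for $f_{m_k(i)}-f_i$, which is a sum of
fewer than $n$ such differences. Now $\chi_k^{(l)}=O(\delta^{-l})$, and at any
point at most two terms of
\[
   g_i-f_i=\sum_k\chi_k\,(f_{m_k(i)}-f_i)
\]
contribute. The Leibniz rule gives 2.

For large $q$, functions that differ at $a$ differ on all of $I_0$. Then
$g_i(a)=f_{m_0(i)}(a)=f_i(a)$, and likewise at $b$. This gives 3.
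\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:diff}]
By Lemma~\ref{lem:closed} it is enough to approximate a nonconstant null loop
$\gamma$. Cut it into stacks and apply Lemma~\ref{lem:merge} in each stack.
Replace each arc $s\mapsto(t(s),f_i(t(s)))$ by $s\mapsto(t(s),g_i(t(s)))$. By
2 and 3, for large $q$ this defines a differentiable loop $\gamma_q$, and
$\gamma_q\to\gamma$ in $C^r$.

The boundaries of the closed sets $\{f_i=f_j\}$ are nowhere dense. Choose one
level $t_k$ in the interior of each $J_k$, outside these boundaries. If
$f_i(t_k)=f_j(t_k)$, then $f_i$ and $f_j$ overlap in $J_k$, so $g_i=g_j$ on
$J_k$. Thus the graph of $g_i$ over $J_k$, run with $t$ increasing, depends
only on the mark $x=(t_k,f_i(t_k))$ of $\gamma$. Call it $c_x$. The loop
$\gamma_q$ is obtained by substituting $c_x$ for $e_x$ in the word of
$\gamma$. That word is an identity by Lemma~\ref{lem:word}, so
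$\gamma_q\in E_G(\loopg)$ by Lemma~\ref{lem:lasso}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:nonsolv}]
The analytic case follows from Theorem~\ref{teo:an} and Lemma~\ref{lem:free}.
Represent a nontrivial element of $\loopg$ by a product of as few embedded
$C^r$ arcs as possible. At each junction in turn, cancel the longest retraced
segment. By minimality no arc disappears, so we obtain a loop $\gamma$ with no
retracing. Cut it into stacks.

In each stack choose the level $(a+b)/2$. Suppose that two consecutive arcs of
$\gamma$ belong to the same stack, so that $\gamma$ turns back at $t=a$ or
$t=b$. Since it does not retrace, the two functions differ somewhere strictly
between that end and $(a+b)/2$. Add a level there, and do this for every such
junction.

Each arc now contributes to the word of $\gamma$ a block of distinct symbols,
with a middle symbol coming from the level $(a+b)/2$. Consecutive blocks from
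different stacks do not cancel at all. Between consecutive blocks from the
same stack, cancellation stops before the middle symbols. All middle symbols
therefore survive, and the word is nontrivial in $E$. By
Lemmas~\ref{lem:word} and~\ref{lem:free}, $\gamma$ is not null.
\end{proof}

\section{Loops with stationary points}\label{sec:stat}

We now prove the supplementary Theorem~\ref{teo:stat} by reducing it to
Theorem~\ref{teo:diff} with $r=\infty$. The tools are polynomial approximation
as in Yomdin \cite{Yo}, a change of parameter in the spirit of \cite{LP}, and
the averaging over grids of Federer and Fleming \cite{FF}.

In this section $\loopg$ is formed from all piecewise $C^\infty$ loops, and
$K=\clos{E_G(\loopg)}$. Lemma~\ref{lem:closed} still holds, so we must show
that a nonconstant null loop $\gamma$ lies in $K$.

Embed $M$ in $\R^D$ and pull $P$ back by the retraction of a tubular
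neighborhood. The loop stays null. The retraction induces a continuous
homomorphism of the groups of loops, and it preserves values of identities. So
we may assume that $M$ is open in $\R^D$. By slowing down at the break points,
we may also assume that $\gamma$ is smooth on $[0,1]$, with
$\gamma'(0)=\gamma'(1)=0$. Put
\[
   C=\{\gamma(s):\gamma'(s)=0\},\qquad T=\gamma^{-1}(C).
\]
By Sard's theorem each coordinate projection of $C$ has measure zero. Hence
$\gamma'=0$ almost everywhere on $T$.

\begin{lem}\label{lem:flat}
There is a smooth reparameterization $\beta$ of $\gamma$ whose derivatives all
vanish on $\beta^{-1}(C)$ and whose velocity is nonzero elsewhere.
\end{lem}

\begin{proof}
Call the components $(a_j,a_j+\ell_j)$ of $[0,1]\setminus T$ the gaps, and let
$d_j>0$ be the diameter of the image of the $j$th gap. Number them so that
$d_j$ is nonincreasing. We first show that $d_j$ decays faster than every
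power of $j$.

Fix $m\ge1$, divide $[0,1]$ into $q$ equal intervals and put $\eta=q^{-m}$.
For large $q$, on each interval $I$ a Taylor polynomial $p$ of degree $m$
satisfies $|\gamma-p|\le\eta$ and $|\gamma'-p'|\le q\eta$. The zeros of
$\gamma'$ in $I$ lie in the set $\{|p'|\le q\eta\}$. This set consists of
$O(1)$ intervals, on each of which $\gamma$ moves at most $2\eta$. So $C$ is
covered by $O(q)$ balls of radius $2\eta$.

Consider a gap in $I$ with $d_j>12\eta$. On it, $\gamma$ starts in one of these
balls, with center $c$, and reaches a distance greater than $6\eta$ from $c$.
So the nonconstant polynomial $|p-c|^2$ takes the value $16\eta^2$ in the gap.
This happens at most $2m$ times for given $I$ and $c$. Fewer than $q$ gaps lie
in no single $I$. Altogether $O(q^2)$ gaps have $d_j>12q^{-m}$, that is,
$d_j=O(j^{-m/2})$.

Put $\tau_j=\ell_j+j^{-2}$ and $\varphi_j(s)=\gamma(a_j+\ell_js)-\gamma(a_j)$
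for $s\in[0,1]$. For every $m$, the usual interpolation inequality gives
\[
   \|\varphi_j\|_{C^m}
   =O\big(\|\varphi_j\|_\infty+\|\varphi_j^{(m)}\|_\infty\big)
   =O(d_j+\ell_j^m)=O(\tau_j^m).
\]
Let $\theta$ be a smooth homeomorphism of $[0,1]$, with $\theta'>0$ in the
interior and all derivatives zero at the ends. Stretch the $j$th gap to length
$\tau_j$, and traverse it as $\gamma(a_j)+\varphi_j(\theta(s/\tau_j))$. Since
$\sum\tau_j<\infty$, this defines a reparameterization $\beta$ on a compact
interval.

For $k\ge1$ let $b_k$ be the $k$th derivative of $\beta$ in the gaps, and zero
elsewhere. It vanishes at the ends of each gap, and on the $j$th gap it is
$O(\tau_j^{m-k})$ for all $m\ge k$. So $b_k$ is continuous and is a primitive
of $b_{k+1}$. Also $\beta$ is a primitive of $b_1$, because $\gamma'=0$ almost
everywhere on $T$. Rescaling the interval to $[0,1]$ finishes the proof.
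\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:stat}]
Replace $\gamma$ by $\beta$. We construct null immersed loops $\gamma_\delta$
and show that suitable parameterizations of them approach $\gamma$.

Let $L_\delta$ be the length of the part of $\gamma$ within distance $D\delta$
of $C$. Then $L_\delta\to\int_T|\gamma'|=0$ as $\delta\to0$. Consider the
translates of a cubical grid of side $\delta$. By Sard's theorem, almost every
translate has its walls transverse to $\gamma$, and hence disjoint from $C$.
On average, that part of $\gamma$ crosses the walls at most
$DL_\delta/\delta$ times. Choose a transverse grid with at most this many
crossings.

In each cube $Q$ that meets $C$ choose an interior point $c_Q$, taking $c_Q=o$
in the cube that contains $o$. Replace each passage of $\gamma$ through the
interior of $Q$ by the segments from its initial point to $c_Q$ and from $c_Q$
to its final point. For small $\delta$ the resulting loop $\gamma_\delta$ lies
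in $M$. It is piecewise immersed, and its new segments have total length
$O(L_\delta)$.

To see that $\gamma_\delta$ is null, take a smooth nondecreasing function
$\psi$, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. For $\kappa>0$ let
$F_\kappa:M\to M$ be the identity outside these cubes, and in $Q$ put
\[
   F_\kappa(x)=c_Q+\Big(1-\prod_{S}
   \psi\big(\operatorname{dist}(x,S)/\kappa\big)\Big)(x-c_Q),
\]
where $S$ runs over the $2D$ faces of $Q$. This map is smooth, fixes $o$ and
is homotopic to the identity. So $F_\kappa^*P\cong P$, and pulling back
connections shows that $F_\kappa\circ\gamma$ is null. By transversality,
during each passage $F_\kappa\circ\gamma$ rests at $c_Q$ except for a time
$O(\kappa)$ at the entry and at the exit. After rescaling time by $1/\kappa$,
these two pieces converge in $C^1$, as $\kappa\to0$, to monotone
parameterizations of the two segments. The holonomies converge too, so
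$\gamma_\delta$ is null. By Theorem~\ref{teo:diff}, $\gamma_\delta\in K$.

Finally fix a finite $N$ and $\epsilon>0$. By Lemma~\ref{lem:flat}, $T$ has a
neighborhood in $[0,1]$ made of finitely many disjoint closed intervals $W$ on
which $|\gamma^{(k)}|<\epsilon$ for $1\le k\le N$. For small $\delta$ all the
replaced passages lie in these intervals. Parameterize $\gamma_\delta$ as
$\gamma$ outside them. In each $W$ that contains a replaced passage, run the
surviving parts of $\gamma$ at double speed, and run the new segments at
constant speed in the remaining time. That time is at least half of $W$, so
this speed is $O(L_\delta)$, which is less than $\epsilon$ for small $\delta$.
The two loops agree at the ends of $W$, and their derivatives of orders
$1,\dots,N$ differ by at most $(2^N+1)\epsilon$. Thus every neighborhood of
$\gamma$ contains a loop representing an element of $K$. Since $K$ is closed,
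$\gamma\in K$.
\end{proof}

\begin{thebibliography}{ABP}

\bibitem[ABP]{ABP} J. Alonso, J. M. Burgos, M. Paternain,
{\em Loops, holonomy and signature}, arXiv:2411.12881.

\bibitem[AL]{AL} A. Ashtekar, J. Lewandowski,
{\em Representation theory of analytic holonomy $C^*$-algebras}, in Knots and
Quantum Gravity (J. Baez, ed.), Oxford University Press, 1994.

\bibitem[BS]{BS} J. C. Baez, S. Sawin,
{\em Functional integration on spaces of connections}, J. Funct. Anal. 150
(1997), 1--26.

\bibitem[CC]{CC} J. W. Cannon, G. R. Conner,
{\em The combinatorial structure of the Hawaiian earring group}, Topology
Appl. 106 (2000), 225--271.

\bibitem[Ch]{Ch} K.-T. Chen,
{\em Integration of paths: a faithful representation of paths by
noncommutative formal power series}, Trans. Amer. Math. Soc. 89 (1958),
395--407.

\bibitem[FF]{FF} H. Federer, W. H. Fleming,
{\em Normal and integral currents}, Ann. of Math. 72 (1960), 458--520.

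\bibitem[Fl]{Fl} C. Fleischhack,
{\em Parallel transports in webs}, arXiv:math-ph/0304001.

\bibitem[LP]{LP} M. Laczkovich, D. Preiss,
{\em $\alpha$-variation and transformation into $C^n$ functions}, Indiana
Univ. Math. J. 34 (1985), 405--424.

\bibitem[Me]{Me} C. Meneses,
{\em Thin homotopy and the holonomy approach to gauge theories},
arXiv:1904.10822.

\bibitem[Sa]{Sa} I. N. Sanov,
{\em A property of a representation of a free group}, Dokl. Akad. Nauk SSSR 57
(1947), 657--659.

\bibitem[Sp]{Sp} P. Spallanzani,
{\em Groups of loops and hoops}, Commun. Math. Phys. 216 (2001), 243--253;
arXiv:math/9908098.

\bibitem[Tl]{Tl} T. Tlas,
{\em On the holonomic equivalence of two curves}, arXiv:1311.6611.

\bibitem[Wh]{Wh} H. Whitney,
{\em On ideals of differentiable functions}, Amer. J. Math. 70 (1948),
635--658.

\bibitem[Yo]{Yo} Y. Yomdin,
{\em The geometry of critical and near-critical values of differentiable
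mappings}, Math. Ann. 264 (1983), 495--515.

\end{thebibliography}

\end{document}
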